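# The non-abelian open superstring effective action with fermions, to all orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct the tree-level effective action of the open superstring with gauge group U(N) to all orders in α′ and in the fields, including all gaugino terms. The Lie superalgebra of superspace covariant derivatives of ten-dimensional super Yang-Mills theory carries a simple cocycle. The Drinfeld associator, evaluated on two operators built from this cocycle, deforms the field equations in closed form. We show that the deformed equations are gauge covariant and supersymmetric, and that they follow from a local single-trace Lagrangian. No amplitude enters the construction. We then prove that the tree amplitudes of this Lagrangian are the disk amplitudes, for any number of gluons and gauginos.

## 1 Introduction

The massless fields on N coincident D9-branes are a U(N) gauge field and a gaugino. Their effective action is super Yang-Mills theory, corrected by higher powers of the fields and by higher derivatives. Bilal [1] argued that the two kinds of corrections are equally important. From the four-point amplitudes he extracted all terms with four fields, bosonic or fermionic, through order α′⁴.

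The four-field terms were later summed to all orders [2]. Beyond four fields, most results are bosonic: the complete orders α′³ and α′⁴ [3], and the five-field terms to all orders [4]. With fermions, the action is known completely at order α′² [5] and through gaugino bilinears at order α′³ [6]. The superspace constraint has been studied at order α′⁴ [7], and infinitesimal supersymmetric deformations have been classified [9]. The most complete result is due to Jejjala [10]. He obtains the bosonic action to all orders by subtracting, at each multiplicity, the tree diagrams of the lower vertices from the disk amplitude, and he organises this subtraction with the Drinfeld associator. Gauginos are not treated there.

Here we include all fermions and avoid the subtraction. Let $L$ be the Lie superalgebra generated by the superspace covariant derivatives $D_\alpha$. Formula (3.9) defines an associative product on $U(L)[[\alpha']]$. Calling this algebra $H$, we prove the following.

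1. *$H$ has generators $\tilde D_\alpha$ obeying a deformed constraint $\{\tilde D_\alpha,\tilde D_\beta\}=\gamma^\mu_{\alpha\beta}\tilde X_\mu+J_{\alpha\beta}$, where $J$ is local and gauge covariant at each order in α′.*
2. *The component equations have sixteen supersymmetries. They are the Euler-Lagrange equations of a Lagrangian $W=W_0+\sum_{k\ge2}\alpha'^kW_k$. Each $W_k$ is the trace of a polynomial in covariant derivatives of $F_{\mu\nu}$ and the gaugino, and its coefficients are rational combinations of multiple zeta values of weight $k$.*
3. *The tree amplitudes of $W$ are the disk amplitudes, for all external gluons and gauginos and at every multiplicity.*

Several ingredients come from elsewhere. The product is that of Etingof and Kazhdan [14], adapted to doubles with a non-isotropic complement of the kind studied in [15]. The description of super Yang-Mills theory by $L$ is due to Movshev and Schwarz [8, 9]. Our cocycle was suggested by Siegel's current algebra and the pure spinor vertex operator [16], and it is related to the known algebraic forms of colour-kinematics duality [17]. Disk integrals were computed from the associator in [12], and Mafra and Schlotterer suggested that the associator might generate the action itself [13].

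Section 2 collects the amplitudes and the lowest-order theory. Section 3 gives the field equations to all orders. In section 4 we bring them to covariant form and find the Lagrangian. Section 5 contains the comparison with the string. Conventions and one homological computation are in the appendices.

## 2 The disk amplitudes and their field theory limit

### 2.1 The disk amplitudes

Put $\hbar=2\alpha'$ and $s_{ij}=-\hbar\,k_i\cdot k_j$, and let $\tau$ be an ordering of $1,\dots,n-1$. For any $n+1$ gluons and gauginos the colour-ordered amplitude is [11]

$$
A_{\rm disk}(\tau,n,n+1)=\sum_{\sigma:\ \sigma_1=\tau_1}A_{\rm YM}(\sigma,n,n+1)\int\prod_{i<j\le n}|y_i-y_j|^{s_{ij}}\prod_{j=2}^{n-1}\Big(dy_{\sigma_j}\sum_{l=j+1}^{n}\frac{s_{\sigma_j\sigma_l}}{y_{\sigma_j}-y_{\sigma_l}}\Big).\tag{2.1}
$$

Here $\sigma$ runs over orderings of $1,\dots,n-1$, we set $\sigma_n=n$, and the region is $1=y_{\tau_1}>\dots>y_{\tau_{n-1}}>y_n=0$. Such integrals are defined by analytic continuation in the exponents.

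### 2.2 The super Yang-Mills algebra

The algebra $L$ has odd generators $D_\alpha$ and relations $\{D_\alpha,D_\beta\}=\gamma^\mu_{\alpha\beta}X_\mu$. With $F_{\mu\nu}=[X_\mu,X_\nu]$ and $\nabla_\mu=[X_\mu,\cdot\,]$, the Jacobi identity gives

$$
[D_\alpha,X_\mu]=(\gamma_\mu\chi)_\alpha,\qquad \{D_\alpha,\chi^\beta\}=\tfrac14(\gamma^{\mu\nu})_\alpha{}^\beta F_{\mu\nu},\qquad [D_\alpha,F_{\mu\nu}]=(\gamma_\nu\nabla_\mu\chi-\gamma_\mu\nabla_\nu\chi)_\alpha .\tag{2.2}
$$

It also gives the field equations of

$$
W_0={\rm tr}\big(\tfrac14F_{\mu\nu}F^{\mu\nu}+\chi\gamma^\mu\nabla_\mu\chi\big).\tag{2.3}
$$

We grade $L$ by *level*, so that $D,X,\chi,F$ have levels $1,2,3,4$. We use two theorems of [8, 9].

- $L_{\ge2}$ is generated by $X$ and $\chi$, and the field equations of $W_0$ are its defining relations.
- $\mathcal B_0=U(L_{\ge3})$ is the algebra of *covariant polynomials*, that is, polynomials in $\nabla\cdots\nabla F$ and $\nabla\cdots\nabla\chi$, taken on shell. It is free on the space $\mathcal M$ of linearised on-shell field strengths, gauginos and their derivatives.

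The quotient $\mathfrak s=L/L_{\ge3}$ is the supertranslation algebra. We write $h_\mu$ for the image of $X_\mu$ in it.

### 2.3 The plane wave solution

Take generic null momenta $k_1,\dots,k_n$. Let $S_i$ be the sixteen-dimensional $\mathfrak s$-module spanned by the coefficients of plane waves of momentum $k_i$. Let $\mathfrak n$ be the free Lie superalgebra on the $S_i$, and put $\mathfrak g_0=\mathfrak s\ltimes\mathfrak n$. We discard every term in which a label $i$ occurs twice, counting all tensor factors together. A term with label set $I$ has momentum $K_I$, and $K_I^2\neq0$ for $|I|\geq2$.

Fix the gauge $\nu\cdot A=0$, with $\nu$ a generic null vector. The Berends-Giele solution of the superspace equations [19] is then unique and hence supersymmetric. Its value at the origin of superspace is a homomorphism

$$
P:L\to\mathfrak g_0,\qquad P(\nu\cdot X)=\nu\cdot h,\tag{2.4}
$$

whose label-free part is the projection $L\to\mathfrak s$.

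The component of $P$ with all $n$ labels has a simple pole at $K^2=0$, where $K=\sum k_i$. Its residue is a plane wave of momentum $K$ whose coefficients $e$ are replaced by the Lie polynomials

$$
\rho(e)=\sum_\sigma A_{\rm YM}(\sigma,n+1)\,e_{\sigma_1}\cdots e_{\sigma_n}.\tag{2.5}
$$

The state of leg $n+1$ is determined by $e$, and a sum over the other states is understood. The same prescription gives the tree amplitudes of any local Lagrangian with the same quadratic part.

## 3 The field equations to all orders in α′

### 3.1 Twisted bialgebras

Let $\mathfrak g$ be a Lie superalgebra with a symmetric tensor $t=t'\otimes t''$ and a map $\kappa:\mathfrak g\to\mathfrak g\otimes\mathfrak g$. A dot denotes the adjoint action on tensors, and signs from exchanging odd objects are understood. Put

$$
\delta(\ell)=[\ell,t']\otimes t''-\kappa(\ell).\tag{3.1}
$$

We call $(\mathfrak g,t,\kappa)$ a *twisted bialgebra* if:

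- **(B1)** $\kappa$ is a 1-cocycle and $\kappa(\ell)+\kappa(\ell)_{21}=\ell\cdot t$, so that $\delta(\ell)$ is antisymmetric;
- **(B2)** $(\delta\otimes1)t$ is totally antisymmetric;
- **(B3)** $\delta$ obeys the co-Jacobi identity.

Let $\ell_i$ and $\xi^i$ be dual bases of $\mathfrak g$ and $\mathfrak k=\mathfrak g^*$, and let $R=\ell_i\otimes\xi^i$. Define brackets and a symmetric tensor on $\mathfrak d=\mathfrak g\oplus\mathfrak k$ by

$$
\ell\cdot R=-\kappa(\ell),\qquad [R_{13},R_{23}]=(\delta\otimes1)R,\qquad \Omega=R+R_{21}+t .\tag{3.2}
$$

By (B1) and (B2), the bracket is a totally antisymmetric form when an index is lowered with $\Omega^{-1}$. The Jacobiator is therefore an antisymmetric four-form. Its components with three or four arguments in $\mathfrak g$ vanish because $\mathfrak g$ is a Lie superalgebra. Those with two vanish by the cocycle condition, and the others by (B3). So $\mathfrak d$ is a Lie superalgebra and $\Omega$ is invariant.

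The elements of $\mathfrak g$ that act on $\mathfrak d$ by derivations form a subalgebra. Hence (B3) need only be checked on generators.

### 3.2 The cocycle of super Yang-Mills theory

For $L$ we take

$$
t=X_\mu\otimes X^\mu+\chi^\alpha\otimes D_\alpha-D_\alpha\otimes\chi^\alpha,\qquad \kappa(D_\alpha)=\tfrac14F_{\mu\nu}\otimes(\gamma^{\mu\nu}D)_\alpha .\tag{3.3}
$$

The relations of $L$ are spanned by $\{Q,Q\}=0$, where $Q=\lambda^\alpha D_\alpha$ and $\lambda$ is a pure spinor. Put $Q^{\mu\nu}=\lambda\gamma^{\mu\nu}D$. Then $\kappa$ extends to a cocycle provided that

$$
Q\cdot\kappa(Q)=\tfrac12(\lambda\gamma_\nu\nabla_\mu\chi)\otimes Q^{\mu\nu}+\tfrac14(\lambda\gamma^{\mu\nu}\gamma^\rho\lambda)\,F_{\mu\nu}\otimes X_\rho\tag{3.4}
$$

vanishes. The second term is zero by purity. In the first, write $\gamma^{\mu\nu}=\eta^{\mu\nu}-\gamma^\nu\gamma^\mu$. One piece vanishes by the Dirac equation, and the other by $(\lambda\gamma_\nu)_\alpha(\lambda\gamma^\nu)_\beta=0$.

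By (2.2), the terms $X\otimes\chi$ and $\chi\otimes X$ cancel in $D_\alpha\cdot t$, and what remains is $\kappa(D_\alpha)+\kappa(D_\alpha)_{21}$. Both sides of the identity in (B1) are cocycles, so it holds on all of $L$.

Next we have

$$
\delta(D_\alpha)=(\gamma^\mu\chi)_\alpha\otimes X_\mu-X_\mu\otimes(\gamma^\mu\chi)_\alpha,\qquad\delta(X_\mu)=\gamma_{\mu\alpha\beta}\,\chi^\alpha\otimes\chi^\beta,\qquad\delta(\chi)=0 .\tag{3.5}
$$

The first formula is immediate. For the other two, note that $\kappa$ raises the level by four and takes values in $L_{\ge4}\otimes L$. Antisymmetry of $\delta$ then leaves only the terms shown. It follows that

$$
(\delta\otimes1)t=\gamma^\mu_{\alpha\beta}\big(\chi^\alpha\otimes\chi^\beta\otimes X_\mu-\chi^\alpha\otimes X_\mu\otimes\chi^\beta+X_\mu\otimes\chi^\alpha\otimes\chi^\beta\big),\tag{3.6}
$$

which is totally antisymmetric. Finally, (B3) on $D_\alpha$ is the Fierz identity (A.1). *Thus $L$ is a twisted bialgebra.*

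### 3.3 The product

A *module* will mean a $\mathfrak d$-module $V$ on which $R$ defines a coaction $\kappa_V:V\to\mathfrak g\otimes V$. By (3.2),

$$
\kappa_V(\ell v)=\ell\cdot\kappa_V(v)+\kappa(\ell)v .\tag{3.7}
$$

We need two modules.

- $U=U(\mathfrak d)/U(\mathfrak d)\mathfrak k\cong U(\mathfrak g)$. The action is left multiplication, and the coaction follows from (3.7) and $\kappa_U(1)=0$.
- $\mathcal A={\rm Hom}_{\mathfrak g}(U(\mathfrak d),\mathbb C)$. This is the commutative algebra of functions on $U(\mathfrak k)$, and its elements are series of words with letters in $\mathfrak g$. The coaction splits off the first letter. Let ${\rm ev}$ be the coefficient of the empty word $\varnothing$. The action follows from (3.7) and ${\rm ev}(\ell\,\cdot)=0$.

Tensor products with $\mathcal A$ are completed in word length. The action never shortens a word and the coaction shortens it by one letter. Each component of the formulas below is therefore a finite sum.

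Every $v\in V$ has a unique $\mathfrak k$-invariant lift to $\mathcal A\otimes V$,

$$
\hat v=\varnothing\otimes v-[\ell_i]\otimes\xi^iv+[\ell_j\ell_i]\otimes\xi^j\xi^iv-\cdots,\tag{3.8}
$$

where square brackets denote words. The maps $\Psi_v(a)=a\hat v$ are all the module maps $U\to\mathcal A\otimes V$.

On $\mathcal A\otimes V$ define

$$E_0=\Omega,\qquad E_1=-\ell_i^{\mathcal A}\,(\xi^i_{\mathcal A}+\xi^i_V).$$

Let $\Phi(E_0,E_1)$ be the Drinfeld associator, the regularised holonomy of $E_0\,dz/z+E_1\,dz/(z-1)$ from $0$ to $1$. For $a\in U$ and $v\in V$ we set

$$
\boxed{\ a*v=({\rm ev}\otimes1)\,\Phi(\hbar E_0,\hbar E_1)\,(a\hat v)\ }\tag{3.9}
$$

To prove associativity, equip the modules with the associativity constraint $\Phi(\hbar\Omega_{23},\hbar\Omega_{12})$. It obeys the pentagon identity [20]. Every term of $\Omega$ has a factor in $\mathfrak g$, so $({\rm ev}\otimes{\rm ev})\Omega=0$ and ${\rm ev}^{\otimes3}\Phi={\rm ev}^{\otimes3}$. A module map into $\mathcal A$ is determined by its composition with ${\rm ev}$. Hence $\mathcal A$ remains an associative algebra for the new constraint.

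Module maps $\Psi:V\to\mathcal A\otimes V'$ and $\Psi':V'\to\mathcal A\otimes V''$ can then be composed associatively, by

$$
({\rm mult}\otimes1)\,\Phi(\hbar\Omega_{23},\hbar\Omega_{12})\,(1\otimes\Psi')\Psi .\tag{3.10}
$$

Apply this to $\Psi_a$ and $\Psi_v$, and evaluate at $1$. The vector $(1\otimes\Psi_v)\hat a$ is $\mathfrak k$-invariant. On such vectors, applying ${\rm ev}$ to the first factor turns $\Omega_{23}$ into $E_0$ and $\Omega_{12}$ into $E_1$. The composite is thus $\Psi_{a*v}$.

*Hence $*$ is an associative deformation of the product of $U(\mathfrak g)$.* For $\mathfrak g=L$ this defines $H$.

Two properties will be used repeatedly. First, (3.9) involves only the bracket, $t$ and $\kappa$, so a homomorphism that preserves these also preserves $*$. Second, $a*v=av$ if $\kappa_U(a)=0$ or $\kappa_V(v)=0$. In that case $E_1$ annihilates $E_0^m(a\hat v)$ for all $m\geq 0$.

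### 3.4 The α′-expansion

Since ${\rm ev}\,E_1=0$,

$$
a*b=ab-{\rm ev}\Big[\zeta(2)\hbar^2E_0E_1+\zeta(3)\hbar^3\big(E_0^2E_1-2E_0E_1E_0-E_0E_1^2\big)+\cdots\Big](a\hat b).\tag{3.11}
$$

The constraint $Q^2=0$ is replaced by

$$
Q*Q=-\frac{\pi^2\alpha'^2}{24}\Big([F_{\mu\nu},F_{\rho\sigma}]\,Q^{\mu\nu}Q^{\rho\sigma}+[F_{\mu\nu},[Q^{\mu\nu},F_{\rho\sigma}]]\,Q^{\rho\sigma}\Big)+O(\alpha'^3),\tag{3.12}
$$

and (3.9) gives every higher order.

The right-hand side contains derivatives that do not act on a field. So the $D_\alpha$ are not yet ordinary covariant derivatives. The change of variables that repairs this contributes at the same order. In particular, it supplies the Born-Infeld term that survives in the abelian theory.

## 4 The effective action

### 4.1 Covariant variables

We adjoin coordinates $Z^M=(x^\mu,\theta^\alpha)$. Let $O$ be the span of $1$ and the $Z^M$. The algebra $L$ acts on $O$ through $\mathfrak s$, by the flat derivatives $D^0_\alpha$ and $\partial_\mu$. On $L^+=L\ltimes O$ put

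$$
\kappa(\varphi)=t'\otimes[\varphi,t''],\qquad\varphi\in O .\tag{4.1}
$$

This is again a twisted bialgebra:

- The cocycle condition for $[\ell,\varphi]$ follows from (B1) for $L$, because the first factor of $\kappa(\ell)$ commutes with $O$.
- For $[\varphi,\varphi']=0$ it reads $\partial_\mu\varphi\otimes\partial^\mu\varphi'=\partial_\mu\varphi'\otimes\partial^\mu\varphi$, which is true for affine functions.
- Condition (B3) on $O$ reads $[t_{13},t_{23}]=-(\delta\otimes1)t$, with the third factor acting on $O$. Both sides equal $-\gamma^\mu_{\alpha\beta}\,\chi^\alpha\otimes\chi^\beta\otimes\partial_\mu$.

Let $H^+$ be the deformed algebra of $L^+$, with the constant function identified with the unit. Let $G$ be the group of supertranslations of $Z$ that commute with the $D^0_\alpha$. It preserves all structures, and its invariants in $H^+$ form $H$.

At $\hbar=0$, consider the complex of $G$-equivariant antisymmetric multilinear maps from $O/\mathbb C$ to $H^+$, with differential given by the commutator with $Z$. Such a map is determined by its value at $Z=0$. Write

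$$U(L)=\mathcal B_0\otimes{\rm Sym}(X,D)$$

by symmetrisation. The differential becomes the exterior derivative in the variables $X$ and $D$. By the Poincaré lemma, the cohomology is $\mathcal B_0$ in degree zero and vanishes in higher degrees.

We can now solve the following problems order by order in $\hbar$. In each case the lowest-order defect is closed by the Jacobi identity, and the Poincaré homotopy removes it in a Lorentz covariant way.

- (a) There are supercommuting elements $\tilde Z=Z+O(\hbar^2)$ that transform like $Z$ under $G$. The defect is a two-cochain.
- (b) Two such lifts of $Z$ are conjugate by an element of $1+\hbar H$. Here and below the defect is a one-cochain.
- (c) There are $\tilde D_\alpha=D_\alpha+O(\hbar^2)$ in $H$ with $[\tilde D_\alpha,\tilde Z]=(D^0_\alpha Z)(\tilde Z)$.
- (d) The centraliser $\mathcal B$ of $\tilde Z$ in $H$ reduces to $\mathcal B_0$ at $\hbar=0$.

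Define $\tilde X_\mu=\frac1{16}\gamma_\mu^{\alpha\beta}\{\tilde D_\alpha,\tilde D_\beta\}$ and $\tilde\chi^\alpha=\frac1{10}\gamma^{\mu\alpha\beta}[\tilde D_\beta,\tilde X_\mu]$. By (c), $\mathcal B$ contains $\tilde\chi$, $[\tilde X_\mu,\tilde X_\nu]$ and

$$
J_{\alpha\beta}=\{\tilde D_\alpha,\tilde D_\beta\}-\gamma^\mu_{\alpha\beta}\tilde X_\mu ,\tag{4.2}
$$

and it is stable under commutators with $\tilde D$ and $\tilde X$. By (d), every element of $\mathcal B$ is a power series of covariant polynomials in $\tilde X$ and $\tilde\chi$. This proves statement 1.

### 4.2 The Lagrangian

Write $Y^A=(X_\mu,\chi^\alpha)$. If $w$ is the trace of a covariant polynomial, its Euler-Lagrange derivative $\partial_Aw$ is covariant. It obeys the Noether identity $[Y^A,\partial_Aw]=0$.

We construct $W$ and generators $\check Y\in\tilde Y+\hbar^2\mathcal B$ such that $\partial W(\check Y)=0$ in $H$. Start from $W_0$ and $\tilde Y$. Suppose that

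$$\partial_AW(\check Y)=\hbar^kj_A+O(\hbar^{k+1}),\qquad j_A\in\mathcal B_0 .$$

The Noether identity gives $[Y^A,j_A]=0$ in $U(L)$. We will show that

$$
j=\partial w+\mathcal D\eta,\qquad\eta^A\in\mathcal B_0,\tag{4.3}
$$

where $\mathcal D\eta$ is the variation of $\partial W_0$ under $Y\to Y+\eta$. The replacements $W\to W-\hbar^kw$ and $\check Y\to\check Y-\hbar^k\eta$ then remove the defect. A related first-order statement is proved in [9].

Let $m$ be the smallest number of covariant factors occurring in $j$. The corresponding part of $j$ lies in $\mathcal M^{\otimes m}$, where $\nabla$ acts as the total momentum $K$. The only vector or spinor in $\mathcal M$ is $\chi$ itself, so $m\ge2$.

The leading part of $j_\mu$ obeys $K^\mu j_\mu=0$. By appendix B,

$$j_\mu=\nabla^\nu b_{\mu\nu}+j'_\mu,$$

with $b$ antisymmetric and $j'$ containing at least $m+1$ factors. The Noether identity becomes

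$$
\tfrac12[F^{\mu\nu},b_{\mu\nu}]+[\chi^\alpha,j_\alpha]=-\nabla^\mu j'_\mu .\tag{4.4}
$$

Consider the element

$$o=\tfrac12F^{\mu\nu}\otimes b_{\mu\nu}+\chi^\alpha\otimes j_\alpha\in\mathcal M^{\otimes(m+1)} .$$

Equation (4.4) says that $o$ is cyclically invariant up to a total derivative. Varying only its first factor gives the leading part of $j$. By cyclicity, varying any other factor gives the same result, up to the image of $\mathcal D$, which is the ambiguity in continuing $o$ off shell.

So $w={\rm tr}\,o/(m+1)$ solves (4.3) up to terms with more than $m$ factors. The remainder again obeys the Noether identity. Its mass dimension is fixed, so the process ends. This proves (4.3).

### 4.3 The string effective action

We have obtained a Lagrangian

$$
W=W_0+\sum_{k\ge2}\alpha'^kW_k,\qquad\partial W(\check Y)=0\ \text{ in }H,\tag{4.5}
$$

in which each $W_k$ contains at least three covariant factors. Every step after (3.9) is a finite linear problem with rational coefficients. The coefficients of $W_k$ are therefore rational combinations of multiple zeta values of weight $k$.

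The equations $\partial W=0$ generate all relations among the $\check Y$. Indeed, any relation reduces at $\hbar=0$ to a consequence of $\partial W_0=0$, by section 2.2. We subtract the same consequence of $\partial W=0$, divide by $\hbar$, and repeat.

The commutator with $\tilde D_\alpha$ sends $\check Y$ to covariant polynomials and preserves these relations. It is thus a symmetry of the field equations. By (4.2), these symmetries close on translations and gauge transformations. This proves statement 2.

## 5 Matching the amplitudes

We first deform the plane wave algebra and map $H$ into it. This produces the perturbative solution of $W$, whose residue we then evaluate.

### 5.1 The plane wave algebra

On $\mathfrak g_0$ put $t_0=h_\mu\otimes h^\mu$. Set $\kappa_0(\ell)=[\ell,h_\mu]\otimes h^\mu$ for $\ell$ in $\mathfrak s$ or in one of the $S_i$, and extend $\kappa_0$ as a cocycle. Since $\delta_0$ vanishes on generators, this is a twisted bialgebra. We adjoin $O$ as in (4.1), commuting with $\mathfrak n$, and obtain algebras $H_0\subset H_0^+$. Statements (a)–(d) hold for them too.

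Elements of $U(\mathfrak s)$ multiply classically. We move them to the right, and write $p$ for $h$ in that position.

For $e\in S_i$ of momentum $k$, put $q=k\cdot p$ and $\beta=[e]\otimes q$. Then $\hat e=\varnothing\otimes e+\beta$ and $\hat x=\varnothing\otimes x+[h]\otimes1$. The rules of section 3.3 give

$$
\begin{aligned}
&E_1(x\hat e)=k\beta, && E_0(x\hat e)=x\hat e\,q, && E_1\beta=0,\\
&E_1(e\hat x)=-k\beta, && E_0(e\hat x)=\varnothing\otimes eh, && E_0\beta=\hat e\,q .
\end{aligned}\tag{5.1}
$$

Both operators annihilate $\varnothing\otimes U$. Only the part $1-\sum_{m\ge1}\zeta(m+1)\,{\rm ad}_{E_0}^mE_1$ of the associator contributes, and

$$
x*e=xe+\hbar k\,e\sum_{m\ge1}\zeta(m+1)(-\hbar q)^m,\qquad e*x=ex+\hbar k\,e\sum_{m\ge1}\zeta(m+1)(\hbar q)^m .\tag{5.2}
$$

Let ${\rm sinc}\,y=\sin(\pi y)/(\pi y)$. Its logarithmic derivative is $-2\sum_{j\ge1}\zeta(2j)y^{2j-1}$. Since $[x,h]=-1$, the element

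$$
\tilde e=e\ {\rm sinc}(\hbar\,k\cdot p)\tag{5.3}
$$

commutes with $x$. It also commutes with $\theta$, because $\kappa_0(\theta)=0$. The coordinates supercommute among themselves, since $E_1$ vanishes on all label-free terms that arise in their products. By (d), *the centraliser of $Z$ in $H_0$ is generated by the $\tilde e$.*

### 5.2 The perturbative solution

Let $L$ act on tensor powers of $\mathfrak g_0$ through $P$. Two facts follow by induction on the number of labels.

- An invariant tensor with no label-free part vanishes, because $K_I\ne0$.
- A cocycle with values in $\mathfrak n\otimes\mathfrak n$ is a coboundary. Its lowest component solves the linearised field equations with $K_I^2\neq0$, so it is pure gauge.

Consider the cocycle $c=(P\otimes P)\kappa-\kappa_0P$. It takes values in $\mathfrak n\otimes\mathfrak g_0$. Let $r^{(1)}\in\mathfrak n\otimes\mathfrak s$ be obtained from $t_0-(P\otimes P)t$ by projecting the second factor onto $\mathfrak s$. By (B1), $c(\ell)+\ell\cdot r^{(1)}$ lies in $\mathfrak n\otimes\mathfrak n$. It therefore equals $-\ell\cdot r^{(2)}$ for some $r^{(2)}\in\mathfrak n\otimes\mathfrak n$. With $r=r^{(1)}+r^{(2)}$,

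$$
(P\otimes P)\kappa(\ell)=\kappa_0(P\ell)-\ell\cdot r,\qquad (P\otimes P)t=t_0-r-r_{21}.\tag{5.4}
$$

The second equation holds because the difference of its two sides is invariant and has no label-free part. Extend $P$ by the identity on $O$. The first equation then also holds on $O$, by (4.1) and the definition of $r^{(1)}$.

The right-hand sides of (5.4) describe the double of $\mathfrak g_0$, with the same $\Omega$, after the change of complement $R\to R+r$. We must check that the new complement is a subalgebra. The obstruction is the tensor $[R_{13},R_{23}]-(\delta\otimes1)R$, formed with the new data. All three of its factors lie in $\mathfrak g_0\ltimes O$. By (3.2), its variation under $\ell$ is

$$
(1\otimes\kappa)\kappa(\ell)-(1\leftrightarrow2)+(\delta\otimes1)\kappa(\ell).\tag{5.5}
$$

On the image of $P$, this is the image of the same expression in $L$, where it is zero. So the obstruction is invariant and has no label-free part, and it vanishes. Thus $P$ is a morphism of twisted bialgebras for the new complement.

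The two complements give two modules, $U_{\rm new}$ and $U_{\rm old}$, but the same $\mathcal A$ and $\Omega$. The map $\Psi_1:U_{\rm new}\to\mathcal A\otimes U_{\rm old}$ is invertible for the composition (3.10), since it is so at $\hbar=0$. Conjugation by it identifies the two deformed algebras. We obtain a $G$-equivariant homomorphism $H^+\to H_0^+$ that reduces to $P$ at $\hbar=0$. By (b), a further conjugation makes it send $\tilde Z$ to $Z$.

The images of $\check X-h$ and $\check\chi$ now commute with $Z$, where $h$ is subtracted after taking the image. They are therefore polynomials in the $\tilde e$. By (4.5), *they form a perturbative solution of the field equations of $W$.*

The linear terms of this solution solve the free equations. Up to gauge, they differ from the standard plane waves by a linear map on the states. This map commutes with the SO(8) that fixes $k$ and $\nu$, so it is one scalar on gluons and one on gauginos. At order $\hbar^j$ each scalar is a Lorentz invariant function of $k$ and $\nu$, of degree $2j$ in $k$ and degree zero in $\nu$. The only invariant is $k\cdot\nu$, so it vanishes for $j>0$. Hence the $\tilde e_i$ are correctly normalised plane wave coefficients.

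Now take the residue at $K^2=0$. The first equation of (5.4) with $\ell=\nu\cdot X$ expresses $(\nu\cdot K)\,r^{(2)}$ through components of $P$ with fewer labels. So $r^{(2)}$ has no pole. The residue of the $\mathfrak n\otimes\mathfrak n$ part of the same equation, for general $\ell$, then gives

$$
\delta_0(\rho)=0,\qquad\text{that is,}\qquad\kappa_0(\rho)=-\rho\otimes K\cdot h .\tag{5.6}
$$

These are the BCJ relations. They say that $e\mapsto\rho(e)$ is a morphism from the twisted bialgebra of a single wave of momentum $K$. Moreover, the residues of $P$ and $r$ are the images of the corresponding one-wave data.

At each order in $\hbar$, our solution is polynomial in the components of $P$ and $r$. Those with all $n$ labels enter linearly, multiplied only by label-free terms. The residue of the solution is therefore the one-wave solution with $\tilde e$ replaced by $\rho\,{\rm sinc}(\hbar K\cdot p)$, up to gauge. Its expansion in the $\tilde e_i$ has coefficients independent of $p$, so we may set $p=0$. The amplitudes of $W$ are then given by

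$$
\rho\,\big|_{p=0}=\sum_\tau A_W(\tau,n+1)\ \tilde e_{\tau_1}*\cdots*\tilde e_{\tau_n}\big|_{p=0}.\tag{5.7}
$$

### 5.3 The product in terms of integrals

Choose one state $e_i$ for each label, made even by a Grassmann parameter if necessary. Put $s_{i0}=-\hbar\,k_i\cdot p$. Let $f_i$ be $\hbar$ times the component of the coaction along $e_i$. By (3.7), $f_i$ deletes $e_i$ from a monomial and multiplies it by $s_{i0}+\sum_js_{ij}$, where $j$ runs over the labels to the right of $i$. The product is polynomial in $s_{i0}$ and $s_{ij}$ at each order, so we may treat these as independent generic variables.

Place $U$ at the origin and copies of $\mathcal A$ at points of the negative real axis. Call all these points $z_a$. For $\Theta$ in the tensor product, define

$$
\omega(\Theta)=\sum\Big\langle\prod_a\frac{f^{(a)}_{i_1}\cdots f^{(a)}_{i_l}}{(y_{i_1}-z_a)(y_{i_2}-y_{i_1})\cdots(y_{i_l}-y_{i_{l-1}})}\ \Theta\Big\rangle,\qquad {\rm KN}=\prod_iy_i^{s_{i0}}\prod_{i<j}|y_i-y_j|^{s_{ij}} .\tag{5.8}
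$$

The sum is over all distributions of the labels into one ordered chain for each point. The bracket applies ${\rm ev}$ to each $\mathcal A$ and takes the label-free part in $U$.

Schechtman and Varchenko [18] showed that the integrals of this weight function solve the Knizhnik-Zamolodchikov equation in Verma modules, for the Kac-Moody algebra without Serre relations. We use the dual form of their theorem: *if*

$$\partial_a\Theta=\hbar\sum_{b\ne a}\frac{\Omega_{ab}}{z_a-z_b}\,\Theta,$$

*then the integral of ${\rm KN}\,\omega(\Theta)$ over a twisted cycle is independent of the $z_a$.* The copies of $\mathcal A$ have weight zero, which is why they do not appear in KN.

For $u\in U$, place $\mathcal A$ at $-1$ and define

$$
C_\tau(u)=\int_{y_{\tau_1}>\dots>y_{\tau_m}>0}d^my\ {\rm KN}\ \omega(\hat u).\tag{5.9}
$$

Since $\hat u$ is $\mathfrak k$-invariant, the form has no pole at infinity. For one label,

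$$
C_i(e_i)=s_{i0}\int_0^\infty dy\ y^{s_{i0}}\Big(\frac1y-\frac1{y+1}\Big)=\frac1{{\rm sinc}\,s_{i0}},\qquad\text{so}\qquad C_i(\tilde e_i)=1.\tag{5.10}
$$

To compute $C_\tau(a*u)$, place two copies of $\mathcal A$ at $-1$ and $-z$. Let $I$ be the label set of $u$, and let $s_I$ be the sum of all $s_{i0}$ and $s_{ij}$ within $I$. By (3.7), $\hbar E_0\hat u=-s_I\hat u$. There is thus a solution with

$$\Theta(z)\sim z^{-s_I}(1\otimes\Psi_u)\hat a\qquad(z\to0).$$

We evaluate its integral over the region in (5.9) in two limits.

As $z\to1$, the two copies of $\mathcal A$ are multiplied together. By (3.10), the integral tends to $C_\tau(a*u)$.

As $z\to0$, the integral splits into regions in which the variables of a final segment $I'$ of $\tau$ are of order $z$. Such a region contributes powers $z^{s_{I'}-s_I+j}$ with integers $j\ge0$. For generic exponents a constant arises only from $I'=I$. In that region the inner variables give $\omega(\hat u)$. The outer ones see the two inner points as a single point, on which $f_i$ acts by the total coaction. This commutes with $\Psi_u$, so they give $\omega(\hat a)$, with $p$ shifted by $K_I$. Hence

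$$
C_\tau(a*u)=C_{\tau'}(a)\big|_{p\to p+K_I}\ C_{\tau''}(u)\tag{5.11}
$$

if $\tau=\tau'\tau''$ with $\tau''$ an ordering of $I$, and $C_\tau(a*u)=0$ otherwise.

Together with (5.10), this shows that *$C_\tau(u)$ is the coefficient of $\tilde e_{\tau_1}*\cdots*\tilde e_{\tau_m}$ in $u$.*

### 5.4 The amplitudes

At $p=0$ we have $\tilde e_n=e_n$ and $\kappa_U(e_n)=0$. The terms of $\rho$ that end in $e_n$ are therefore $u*\tilde e_n$, where

$$u=\sum_\sigma A_{\rm YM}(\sigma,n,n+1)\,e_{\sigma_1}\cdots e_{\sigma_{n-1}} .$$

By (5.7),

$$
A_W(\tau,n,n+1)=C_\tau(u)\big|_{p=k_n}.\tag{5.12}
$$

At this point $f_iu=0$ for all $i$, by (5.6). The total exponent $s_{\{1,\dots,n-1\}}=-\hbar K^2/2$ also vanishes.

Shift $s_{10}$ by $\epsilon$. Then $\hat u=\varnothing\otimes u+O(\epsilon)$ and $\omega(\hat u)=O(\epsilon)$. The only compensating pole $1/\epsilon$ comes from the region where all $y_i$ tend to zero together. Terms with a chain attached to $-1$ do not contribute to this pole, and neither does the region $y_{\tau_1}>1$. As $\epsilon\to0$ we may thus drop $\mathcal A$ and integrate over $y_{\tau_1}<1$.

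With only $U$ present, the rule for $f_i$ and partial fractions give

$$
\omega(e_{\sigma_1}\cdots e_{\sigma_{n-1}})=\prod_{j=1}^{n-1}\Big(\frac{s_{\sigma_j0}}{y_{\sigma_j}}+\sum_{l=j+1}^{n-1}\frac{s_{\sigma_j\sigma_l}}{y_{\sigma_j}-y_{\sigma_l}}\Big).\tag{5.13}
$$

The first factor is $\partial\log{\rm KN}/\partial y_{\sigma_1}$, and the other factors do not depend on $y_{\sigma_1}$. The integral over $y_{\sigma_1}$ therefore vanishes unless $\sigma_1=\tau_1$, in which case it sets $y_{\tau_1}=1$. Since $s_{i0}=s_{in}$, what remains is exactly (2.1):

$$
A_W=A_{\rm disk}.\tag{5.14}
$$

This proves statement 3.

### 5.5 The four-point amplitude

As a check that does not use section 5.3, we compute directly from (3.11). With $s=s_{12}$,

$$
e_1*e_2=e_1e_2-s_{20}(s_{10}+s)\Big(\zeta(2)[e_1,e_2]-\zeta(3)\big((s_{10}-s_{20}-s)[e_1,e_2]-s\,e_2e_1\big)\Big)+O(\alpha'^4).\tag{5.15}
$$

At four points $s_{10}+s_{20}+s=0$, and $u$ is proportional to $s_{10}\,e_1e_2+s_{20}\,e_2e_1$. Inverting (5.15) and using (5.3), we find

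$$
\frac{A_W(1,2,3,4)}{A_{\rm YM}(1,2,3,4)}=1-\zeta(2)\,s\,s_{20}+\zeta(3)\,s\,s_{20}(s+s_{20})+O(\alpha'^4).\tag{5.16}
$$

This is the expansion of $\Gamma(1+s)\Gamma(1+s_{20})/\Gamma(1+s+s_{20})$. It is the four-point factor used in [1], for all three combinations of bosons and fermions.

## 6 Conclusions

The α′-corrections to the field equations of the whole vector multiplet are determined by the two tensors (3.3) and one associator. The resulting equations are supersymmetric and follow from a local single-trace Lagrangian. That Lagrangian reproduces every disk amplitude of gluons and gauginos.

This extends the four-field action of [1] to any number of fields and any order in α′. It also extends the all-order bosonic action of [10] to all fermionic terms. Dimensional reduction gives the action for coincident D$p$-branes in flat space.

The closed formula (3.9) describes the algebra of field equations. Passing to $W_k$ requires the finite linear steps of section 4, which we have not carried out in components. For explicit bosonic terms through α′⁵, see [10]. All series are formal. We have proved the linear supersymmetry of the field equations, and have not addressed the second, non-linear supersymmetry.

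## A Conventions and identities

The signature is $(+,-,\dots,-)$ and all momenta are incoming. The chiral gamma matrices are symmetric and obey

$$
\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2\eta^{\mu\nu},\qquad\gamma^\mu_{(\alpha\beta}\,\gamma_{\mu\,\gamma)\delta}=0 .\tag{A.1}
$$

A pure spinor obeys $\lambda\gamma^\mu\lambda=0$. Then (A.1) gives $(\lambda\gamma_\mu)_\alpha(\lambda\gamma^\mu)_\beta=0$. The flat superspace derivative is $D^0_\alpha=\partial_\alpha+\frac12(\gamma^\mu\theta)_\alpha\partial_\mu$.

To recover the conventions of [1], put $X_\mu=i(\partial_\mu-igA_\mu)$ and rescale $\chi$ by $g/\sqrt2$. Then $W_0=g^2\mathcal L_{\rm SYM}$, and the effective Lagrangian is $W/g^2$.

## B Conserved currents of the free theory

We prove the statement used in section 4.2. *Let $m\ge2$, and let $j_\mu\in\mathcal M^{\otimes m}$ be a Lorentz vector of mass dimension greater than three with $K^\mu j_\mu=0$. Then $j_\mu=K^\nu b_{\mu\nu}$ with $b$ antisymmetric.*

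For a module $\mathcal N$ over the polynomials in $K$, let $H_j(\mathcal N)$ be the Koszul homology of the ten components of $K$. The group $H_1$ consists of conserved vectors modulo those of the stated form. The group $H_9$ consists of closed one-forms modulo exact ones. Also $H_j(\mathbb C)=\Lambda^j\mathbb C^{10}$.

The linearised Noether identity, field equations and gauge transformations form a complex of free modules

$$\mathcal P_2\to\mathcal P_1\to\mathcal P_0\to\mathcal P_{-1}$$

of ranks $1,26,26,1$. Its homology is $\mathcal M$ in degree $0$ and $\mathbb C$ in degree $-1$.

Tensor this complex with $\mathcal N$ and take Koszul homology for the total momentum. Since $\mathcal P$ is free, the result is the same four-term complex with coefficients in $\mathcal N$, which we call $\mathcal P(\mathcal N)$. This gives exact sequences

$$
H_{j+1}(\mathcal P(\mathcal N))\to H_{j+2}(\mathcal N)\to H_j(\mathcal M\otimes\mathcal N)\to H_j(\mathcal P(\mathcal N)).\tag{B.1}
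$$

For $j\ge3$ the outer terms vanish, so

$$
H_j(\mathcal M^{\otimes m})=\Lambda^{j+2m}\mathbb C^{10}\qquad(j\geq3).\tag{B.2}
$$

Now take $j=1$ and $\mathcal N=\mathcal M^{\otimes(m-1)}$. The second term of (B.1) is $\Lambda^{2m+1}\mathbb C^{10}$, which contains no Lorentz invariant. The last term is the space of solutions $\eta^A\in\mathcal N$ of the linearised equations, modulo gauge transformations. It remains to show that this term does not contribute.

*Case $m=2$.* The Lorentz representations in $\mathcal M$ have highest weights $(l+1,1,0,0,0)$ and $(l+\frac12,\frac12,\frac12,\frac12,\frac12)$, with $l\ge0$. The only covariant choice is $\eta^\alpha=\chi^\alpha$. It corresponds to a current of dimension three, which we have excluded.

*Case $m\ge3$.* The module $\mathcal N$ embeds in vector-valued functions on the irreducible variety of $m-1$ plane waves. On this variety $K^2$ does not vanish identically, so multiplication by $K^2$ is injective. The linearised equations imply $K^2\eta^\alpha=0$ and $K^2K_{[\mu}\eta_{\nu]}=0$. Hence $\eta^\alpha=0$ and $K_{[\mu}\eta_{\nu]}=0$. By (B.2), $H_9(\mathcal N)=0$, so $\eta_\mu$ is pure gauge. This completes the proof.
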